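# Stiefel–Whitney classes of finite groups of Lie type in odd characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Cohomology has coefficients in $\mathbb F_2$, and $q$ is a power of an odd prime $p$. For a finite or compact Lie group $\Gamma$, let $H^*_{SW}(\Gamma)\subset H^*(B\Gamma)$ be the subring generated by the Stiefel–Whitney classes of real representations. We identify virtual representations with their characters.

### Known results

Formulas for the total class $w(\pi)$ in terms of character values are known for $\mathrm{GL}_n(q)$ (Ganguly–Joshi [GJ]) and for $\mathrm{SL}_2(q)$, $\mathrm{SL}_{2n+1}(q)$ and $\mathrm{Sp}_{2n}(q)$ (Malik–Spallone [MS1, MS2, MS3]).

The diagonal $\pm1$ matrices in $\mathrm{Sp}_{2n}(q)$ form a subgroup with cohomology $\mathbb F_2[v_1,\dots,v_n]$. Let $\mathcal E_k$ be the $k$th elementary symmetric polynomial in the $x_i=v_i^4$. The main theorem of [MS3] says that restriction embeds $H^*_{SW}(\mathrm{Sp}_{2n}(q))$ in $\mathbb F_2[\mathcal E_1,\dots,\mathcal E_n]$. That paper obtains equality for $n\le2$, and gives formulas independent of $n$ for $w_4$ and $w_8$.

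Later work treats symmetric groups [BGS], restrictions to maximal tori of complex reductive groups [JS], and asymptotic vanishing for $\mathrm{GL}_n(q)$ [R].

Grodal and Lahtinen [GL] show in many cases that the cohomology of the classifying space of a compact group injects into that of the corresponding finite Chevalley group. At the prime 2, their results leave types $E_6,E_7,E_8$ open unless $q-1$ is highly divisible by 2.

### New results

Let $\mathbf G$ be a simple, simply connected Chevalley group scheme, and put $\Bbbk=\overline{\mathbb F}_p$. Let $G=\mathbf G(\Bbbk)^F$ for any Steinberg endomorphism $F$, so twisted groups are included. Let $K\subset\mathbf G(\mathbb C)$ be the compact form, and let $\beta:R(K)\to R(G)$ be Brauer lifting (§2).

Call $G$ a *nonstandard spin group* if it is the spin group of a quadratic form of even dimension at least 8 with nonsquare determinant.

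**Theorem A.**

(a) *We have $\beta RO(K)\subset RO(G)$, and $w_i(\xi)\mapsto w_i(\beta\xi)$ defines a surjective ring homomorphism*
$$\phi:H^*_{SW}(K)\to H^*_{SW}(G).$$
*Every $\pi\in RO(G)$ agrees on semisimple elements with $\beta\xi$ for some $\xi\in RO(K)$, and then $w(\pi)=\phi\, w(\xi)$.*

(b) *If $G$ is neither ${}^3D_4(q)$ nor a nonstandard spin group, then $\phi$ is an isomorphism. This includes $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$ for every odd $q$.*

(c) *We have the following explicit rings.*

| $G$ | $H^*_{SW}(G)$ |
|---|---|
| $\mathrm{Sp}_{2n}(q)$ | $\mathbb F_2[\mathcal E_1,\dots,\mathcal E_n]$, for all $n$ |
| $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$ | polynomial on generators of degrees $4,6,\dots,2n$ |
| $G_2(q)$, ${}^2G_2(q)$, ${}^3D_4(q)$ | polynomial on generators of degrees $4,6,7$ |
| $F_4(q)$ | polynomial on generators of degrees $4,6,7,16,24$ |
| spin group of a sum of $n\ge7$ squares | $H^*(B\mathrm{Spin}(n))$ |
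| $E_6(q)$, ${}^2E_6(q)$ | the subring of $H^*(BE_6)$ generated by the classes of the real representations of dimensions 54 and 78 |

**Theorem B.** *Suppose $\mathbf G$ is not of type $E_7$ or $E_8$. For $\pi,\pi'\in RO(G)$, we have $w(\pi)=w(\pi')$ if and only if*
$$\pi(1)-\pi(g)=\pi'(1)-\pi'(g)\quad\text{for every involution }g\in G.$$
*Explicit formulas for $w(\pi)$ are (2)–(6) below.*

For the next theorem, let $g_i\in \mathrm{Sp}_{2n}(q)$ have square 1 and a $(-1)$-eigenspace of dimension $2i$. Put
$$U_k=\prod_{|I|=k}\ \prod_{J\subset I}\Big(1+\sum_{j\in J}x_j\Big)^{(-1)^{k-|J|}},\qquad b_k(\pi)=\frac1{2^{k+2}}\sum_{i=0}^k(-1)^i\binom ki\pi(g_i),$$
where $I\subset\{1,\dots,n\}$. Each $U_k$ is a power series in the $\mathcal E_i$ that does not depend on $n$, with the convention $\mathcal E_i=0$ for $i>n$.

**Theorem C.** *For $\pi\in RO(\mathrm{Sp}_{2n}(q))$ we have $w(\pi)=\prod_{k=1}^nU_k^{b_k}$. The tuples $(b_1,\dots,b_n)$ that occur are exactly those with $b_k\in4^{\lceil k/2\rceil-1}\mathbb Z$ for all $k$. If $b_k\neq0$, then $U_k^{b_k}-1$ begins in degree $2^{k+1+\operatorname{ord}_2b_k}$.*

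Thus $w_d(\pi)$ depends only on the values $\pi(g_i)$ with $2^{2i-1}\le d$. In all degrees below 64, and for every $n$, we have $w(\pi)=U_1^{b_1}U_2^{b_2}$. For instance,
$$w_8(\pi)=(b_1+b_2)\mathcal E_2+\binom{b_1}2\mathcal E_1^2.$$
This corrects [MS3, Theorem 1.2], which omits a term $r_1r_2\mathcal E_1^2$, where $r_1=b_1-b_2$ and $r_2=b_2$.

Constructing cohomology classes from Brauer lifts is Quillen's idea [Q1]; see also [FP, Gu]. The new points are that these classes account for all real representations in every type, the detection argument for $E_7$ and $E_8$, and the calculation for spin groups. To my knowledge, Theorem B is new for $\mathrm{SL}_{2n}(q)$ with $n\ge2$, and for the unitary, spin and exceptional groups it covers.

I do not prove Theorem B for $E_7$ and $E_8$, and I do not determine $\ker\phi$ for nonstandard spin groups.

## 2. The comparison map

Let $T\subset K$ be the standard maximal torus, $T[m]$ its $m$-torsion, $X$ its character lattice, and $W$ the Weyl group. Formal characters identify both $R(K)$ and the Grothendieck ring of rational $\mathbf G_\Bbbk$-modules with $\mathbb Z[X]^W$.

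Let $\mathcal O$ be the ring of Witt vectors of $\Bbbk$, and fix an embedding $\mathcal O\subset\mathbb C$. For $g\in\mathbf G(\Bbbk)$, conjugate its semisimple part into the split torus, and let $\tilde g\in T$ be the Teichmüller lift. For $f\in R(K)$ put $\beta f(g)=f(\tilde g)$. If $f$ is the formal character of a module $M$, then $\beta f|_G$ is the usual Brauer lift of $M|_G$.

For $H=G$ or $\mathbf G_\Bbbk$, let $O(H)$ be the subgroup of the Grothendieck group over $\Bbbk$ generated by *orthogonal* modules, meaning those with a nondegenerate invariant symmetric form. We use three published facts.

1. Since $p$ is odd, reduction modulo $p$ maps $RO(G)$ into $O(G)$, and Brauer lifting maps $O(G)$ into $RO(G)$ [Q1, Appendix].

2. Let $\zeta=\prod_{\alpha>0}\alpha^\vee(-1)$, a central element of square 1. In any characteristic other than 2, a self-dual simple $\mathbf G$-module $L(\lambda)$ is orthogonal exactly when $\lambda(\zeta)=1$ [S1, Lemma 79].

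3. The restrictions $L(\lambda)|_G$, for $\lambda$ in the set $X_F$ of $F$-restricted weights, are simple and pairwise nonisomorphic, and they exhaust the simple $\Bbbk G$-modules [S2, Theorem 13.3].

The set $X_F$ is stable under $-w_0$. Indeed, it is the set of $q$-restricted weights except for the Ree groups, where $-w_0=1$.

**Lemma 1.** *We have $O(\mathbf G_\Bbbk)=RO(K)$ inside $\mathbb Z[X]^W$, and restriction $O(\mathbf G_\Bbbk)\to O(G)$ is surjective.*

*Proof.* A simple submodule $L$ of an orthogonal module is either nondegenerate or totally isotropic. Passing to $L^\perp$ or $L^\perp/L$ and inducting shows that $O(H)$ is generated by the orthogonal simple modules and the classes $L+L^*$ with $L$ simple. The same description holds for $RO(K)$.

Write $\mathbb Z[X]^W=R_+\oplus R_-$ according to the sign by which $\zeta$ acts. In either characteristic, the simple characters form a basis that is adapted to this decomposition and permuted by duality. By fact 2, both $O(\mathbf G_\Bbbk)$ and $RO(K)$ therefore equal
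$$\{f\in R_+:f=\bar f\}\oplus\{f+\bar f:f\in R_-\}.$$

By fact 3, every generator $L+L^*$ of $O(G)$ is a restriction. Now suppose $L(\lambda)|_G$ is orthogonal, with $\lambda\in X_F$. Its dual is $L(-w_0\lambda)|_G$, so $\lambda=-w_0\lambda$. Hence $L(\lambda)$ has a nondegenerate $\mathbf G$-invariant form. By Schur's lemma this is proportional to the given $G$-invariant form, so it is symmetric. ∎

Call a finite 2-subgroup $P\subset K$ *matched* if there is a homomorphism $i:P\to G$ with $\beta f\circ i=f|_P$ for all $f\in R(K)$.

Representations of $\mathbf G(\mathbb C)$ have integral forms, and the trace of a 2-element on an $\mathcal O$-lattice is the Brauer character of the reduction. So a finite 2-subgroup of $\mathbf G(\mathcal O)$ whose reduction is conjugate into $G$ is matched, once it is conjugated into $K$.

Every 2-subgroup $P$ of $G$ arises in this way. By smoothness, $\mathbf G(\mathcal O/p^{a+1})\to\mathbf G(\mathcal O/p^a)$ is surjective, and its kernel is an $\mathbb F_p$-vector space. The group $H^2(P,-)$ vanishes on such modules, so $P$ lifts step by step to $\mathbf G(\mathcal O)$.

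**Proof of Theorem A(a).** Lemma 1 and fact 1 give $\beta RO(K)\subset RO(G)$. They also show that the reduction modulo $p$ of any $\pi\in RO(G)$ is the restriction of some $\xi\in RO(K)$. This means that $\pi=\beta\xi$ on semisimple elements.

Let $S$ be a Sylow 2-subgroup of $G$, and let $j:S\to K$ be a lift as above. Restriction $\mathrm{res}:H^*(G)\to H^*(S)$ is injective, and $\mathrm{res}\,w(\beta\xi)=j^*w(\xi)$. Hence $\phi=\mathrm{res}^{-1}j^*$ is a well-defined ring homomorphism on $H^*_{SW}(K)$. With $\pi$ and $\xi$ as above, $\pi|_S=\beta\xi|_S$, so $w(\pi)=\phi\,w(\xi)$. Thus $\phi$ is onto. ∎

For a matched subgroup $P$, the composite $i^*\phi$ is restriction from $K$ to $P$. Say that a family of subgroups *detects* $H^*(BK)$ if the restrictions are jointly injective. We obtain:

$$\text{If matched subgroups detect }H^*(BK),\text{ then }\phi\text{ is an isomorphism.}\tag{1}$$

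Let $F_q$ be the standard Frobenius map. Let $\tau$ be the Chevalley involution, $x_\alpha(a)\mapsto x_{-\alpha}(-a)$. It inverts the torus and fixes pointwise the Tits group $\widetilde W=\langle n_\alpha(1)\rangle\subset K\cap\mathbf G(\mathbb Z)$, which is an extension of $W$ by $T[2]$.

Both $F_q$ and $\tau F_q$ fix the reduction of $T[2]$. By the Lang–Steinberg theorem, $T[2]$ is therefore matched for all split groups, for $\mathrm{SU}_n(q)$, and for ${}^2E_6(q)$.

## 3. Types $E_7$ and $E_8$

We use a standard transfer argument.

**Lemma 2.** *Let $H\subset L$ be compact Lie groups, and let $U$ be a real representation of $H$ of dimension $d=\dim L/H$. If $w_d(L\times_HU)$ is nonzero on the fundamental class of $L/H$, then $H$ detects $H^*(BL)$.*

*Proof.* Integration along the fibre of $\rho:BH\to BL$ gives $\rho_!(w_d(U)\rho^*x)=x$. ∎

**Proposition 3.** *Let $K=E_7$ or $E_8$. Let $W_0$ be a Sylow 2-subgroup of $W$, with preimage $\widetilde W_0\subset\widetilde W$. Then the finite 2-group $P=T[4]\,\widetilde W_0$ detects $H^*(BK)$.*

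*Proof.* Put $N_0=T\,\widetilde W_0$. The Euler characteristic of $K/N_0$ is $[W:W_0]$, which is odd. By Lemma 2, applied to the tangent representation, $N_0$ detects $H^*(BK)$.

Let $r$ be the rank. A *frame* is a set of $r$ mutually orthogonal pairs of roots $\pm\gamma_1,\dots,\pm\gamma_r$. The frames of $D_6$ correspond to the 15 perfect matchings of six coordinates. The roots orthogonal to a given root form a system $D_6$ in $E_7$, and a system $E_7$ in $E_8$. So $E_7$ has $63\cdot15/7=135$ frames, and $E_8$ has $120\cdot135/8=2025$. Both numbers are odd, so $W_0$ preserves a frame $\{\pm\gamma_i\}$.

Let $M_i\subset\operatorname{Lie}K$ be the real root plane of $\pm\gamma_i$. Let $\ell_i$ be the line $M_i\cap\operatorname{Lie}\mathbf G(\mathbb R)$. The group $N_0$ permutes the $M_i$, and $\widetilde W_0$ permutes the $\ell_i$.

Since the $\gamma_i$ are linearly independent, $T$ acts transitively on $\prod_i\mathbb P(M_i)$. The stabilizer in $N_0$ of $\{\ell_1,\dots,\ell_r\}$ is $H=T_0\widetilde W_0$, where
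$$T_0=\{t\in T:\gamma_i(t)=\pm1\text{ for all }i\}.$$
For every $\lambda\in X$ we have $2\lambda=\sum_i\langle\lambda,\gamma_i^\vee\rangle\gamma_i$. Hence $T_0\subset T[4]$ and $H\subset P$.

Finally, $U=\bigoplus\ell_i$ is a representation of $H$. The associated bundle on $N_0/H=(\mathbb{RP}^1)^r$ is the sum of the $r$ tautological line bundles, and its top class is nonzero. By Lemma 2, $H$ detects $H^*(BN_0)$. ∎

The group $P$ lies in $\mathbf G(\mathbb Z[\sqrt{-1}])\subset\mathbf G(\mathcal O)$. Its reduction is fixed by $F_q$ if $q\equiv1\pmod4$, and by $\tau F_q$ if $q\equiv3\pmod4$. In these two types $\tau$ is inner over $\Bbbk$, so both fixed groups are conjugate to $G$. Thus $P$ is matched, and (1) proves Theorem A(b) for $E_7$ and $E_8$.

## 4. Groups detected by elementary abelian subgroups

The "only if" part of Theorem B holds for every finite group. On the subgroup generated by an involution $g$, the class $w(\pi)$ restricts to $(1+v)^{(\pi(1)-\pi(g))/2}$.

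More generally, on an elementary abelian 2-subgroup $E$,
$$w(\pi)|_E=\prod_{v\in H^1(E)}(1+v)^{m_v},\qquad m_v=\frac1{|E|}\sum_{g\in E}(-1)^{v(g)}\pi(g).\tag{2}$$
Suppose matched elementary abelian subgroups detect $H^*(BK)$. Then $\phi$ is an isomorphism, and their images detect $H^*_{SW}(G)$. So Theorems A(b) and B both follow.

We use two standard facts. First, the cohomology of a closed subgroup is a finite module over $H^*(BK)$ [Q3]. In particular, if $H^*(BK)$ is polynomial on $s$ generators, then any elementary abelian subgroup of rank $s$ detects it, by Krull dimension. Second, for a finite $\mathbb F_2$-subspace $L$ of a commutative $\mathbb F_2$-algebra, the polynomial
$$\Pi_L(Y)=\prod_{x\in L}(Y+x)$$
is additive in $Y$.

**Types $A$ and $C$.** The rings $H^*(B\mathrm{SU}(n))$ and $H^*(B\mathrm{Sp}(n))$ are polynomial on the classes $w_{2i}(\mathbb C^n)$, $2\le i\le n$, and $w_{4i}(\mathbb H^n)$, $1\le i\le n$, respectively. So the matched subgroup $T[2]$ detects them, and (2) with $E=T[2]$ determines $w(\pi)$. The class $w_{4i}(\mathbb H^n)$ restricts to $\mathcal E_i$. This gives the first two rows of the table.

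**Types $G_2$, ${}^2G_2$ and ${}^3D_4$.** The ring $H^*(BG_2)$ is polynomial on generators of degrees $4,6,7$ [Bo]. The sign changes of the octonion basis form a subgroup $A$ of rank 3. On $A$, the 7-dimensional representation $\rho_7$ is the sum of the nontrivial characters. Therefore
$$w(\rho_7)|_A=\Pi_{H^1(A)}(1)=1+y_4+y_6+y_7=:D,$$
where the $y_i$ are the Dickson invariants. So the classes of $\rho_7$ generate $H^*(BG_2)$.

Both $G_2(q)$ and ${}^2G_2(q)$ contain elementary abelian subgroups of rank 3. These lift to matched subgroups that detect. The compact group has one class of involutions, so for any involution $g\in G$, (2) gives
$$w(\pi)=w(\beta\rho_7)^{(\pi(1)-\pi(g))/8}.\tag{3}$$

The subgroup $G_2(q)\subset{}^3D_4(q)$ has odd index $q^6(q^8+q^4+1)$, so restriction is injective. The Brauer lift of the 8-dimensional vector representation restricts to $1+\beta\rho_7$. Thus restriction is an isomorphism of Stiefel–Whitney subrings, and (3) also determines $w(\pi)$ for ${}^3D_4(q)$.

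**Type $F_4$.** The ring $H^*(BF_4)$ is polynomial on generators of degrees $4,6,7,16,24$ [Bo]. The subgroup $G_2(q)\times\mathrm{SO}_3(q)$ of $F_4(q)$ contains an elementary abelian subgroup of rank 5, whose lift is matched and detects.

To calculate, take $E=A\times B\subset G_2\times\mathrm{SO}(3)\subset K$, with $B$ the diagonal subgroup. The 26-dimensional representation restricts to $(7\otimes3)+(1\otimes5)$. So $\rho_{26}|_E$ is the sum of two trivial characters and the 24 characters that are nontrivial on $B$. By additivity,
$$w(\rho_{26})|_E=\prod_{0\ne b\in H^1(B)}\big(D+\Pi_{H^1(A)}(b)\big)=D^3+Dy_{16}+y_{24},$$
with $y_{16},y_{24}$ homogeneous of the indicated degrees.

The components of this class generate the same ring as $y_4,y_6,y_7,y_{16},y_{24}$. Since $\rho_{26}|_E$ is faithful, $H^*(E)$ is integral over this ring, so the five elements are algebraically independent. Comparing Poincaré series gives $H^*_{SW}(F_4)=H^*(BF_4)$.

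Let $t_1,t_2\in T[2]$ represent the two classes of involutions, with traces $-6$ and $2$ on $\rho_{26}$. The first class meets $E$ in $B\setminus\{1\}$. Formula (2) becomes
$$w(\pi)=\phi\big(w(\rho_{26})^aD^b\big),\quad a=\frac{\pi(1)-\pi(t_1)}{32},\quad b=\frac{\pi(1)+3\pi(t_1)-4\pi(t_2)}{32}.\tag{4}$$

**Type $E_6$.** By [KM, KNN],
$$H^*(BE_6)=\mathbb F_2[y_4,y_6,y_7,y_{10},y_{18},y_{32},y_{34},y_{48}]/(y_7y_{10},\,y_7y_{18},\,y_7y_{34},\,r_{68}).$$
Here $r_{68}=y_{34}^2+y_{18}^2y_{32}+y_{10}^2y_{48}+\cdots$, where the omitted terms lie in $\mathfrak q=(y_{10},y_{18},y_{34})$ and involve neither $y_7$ nor $y_{48}$.

The polynomial $r_{68}$ is linear in $y_{48}$ with coprime coefficients, so $\mathfrak p=(y_7,r_{68})$ is prime. The ideal of relations is $\mathfrak p\cap\mathfrak q$. The quotients by $\mathfrak p$ and $\mathfrak q$ have dimensions 6 and 5.

The kernel of restriction to $T[2]$ is a prime of dimension 6, so it is $\mathfrak p$. The kernel of restriction to $F_4$ is a prime of dimension 5. It does not contain $y_7$, since $E_6/F_4$ is 8-connected, so it is $\mathfrak q$.

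Hence $T[2]$ and a rank 5 elementary abelian subgroup of $F_4$ together detect $H^*(BE_6)$. Both can be taken matched, since $F_4(q)$ lies in $E_6(q)$ and in ${}^2E_6(q)$.

The group $W$ has two orbits on the nontrivial characters of $T[2]$, of sizes 27 and 36. They come from the weights of the 27-dimensional representation and from the roots. In a real representation each occurs with even multiplicity, because nonzero weights come in pairs $\pm\lambda$.

So every $\xi\in RO(K)$ agrees on $T[2]$, and hence at all involutions, with $a\rho_{54}+b\rho_{78}+c$ for some integers $a,b,c$. Let $t_1,t_2\in T[2]$ be involutions at which $(\rho_{54},\rho_{78})$ takes the values $(-10,14)$ and $(6,-2)$. Solving for $a$ and $b$ gives
$$w(\pi)=w(\beta\rho_{54})^aw(\beta\rho_{78})^b,\quad a=\frac{\pi(1)-5\pi(t_1)+4\pi(t_2)}{128},\quad b=\frac{\pi(1)+3\pi(t_1)-4\pi(t_2)}{128}.\tag{5}$$
This also proves the last row of the table.

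## 5. Proof of Theorem C

Let $K=\mathrm{Sp}(n)$, with torus coordinates $y_i$, and put $s_i=y_i+y_i^{-1}-2$. Then $R(K)$ is the ring of symmetric polynomials in the $s_i$.

We have $RO(K)=R_++2R(K)$, where $R_+$ is spanned by the monomial symmetric polynomials of even degree in the $y_i+y_i^{-1}$. Since $s_i\equiv y_i+y_i^{-1}\pmod 2$, the group $RO(K)$ is spanned by the monomial symmetric polynomials $m_\lambda(s)$ with $|\lambda|$ even, together with all the $2m_\lambda(s)$.

Let $p_k$ be the $k$th elementary symmetric polynomial in the $s_i$. On $T[2]$ we have $s_i^2=-4s_i$. So if $\lambda$ has $k$ parts, then $m_\lambda(s)$ restricts to an integer multiple of $4^{|\lambda|-k}p_k$. The image of $RO(K)$ in $R(T[2])$ is therefore
$$\Big\{\sum_{k=0}^n c_kp_k:\ c_k\in\mathbb Z,\ c_k\text{ even for odd }k\Big\}.$$
By Theorem A(a), this is also the image of $RO(G)$.

Since $p_k(g_i)=(-4)^k\binom ik$, binomial inversion gives $b_k=2^{k-2}c_k$. This proves the description of the tuples $(b_k)$.

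On $T[2]$ we have $p_k=2^k\sum_{|I|=k}\prod_{i\in I}(y_i-1)$. Expanding and using $(1+\sum v_j)^4=1+\sum x_j$ gives $w(c_kp_k)=U_k^{b_k}$. The product formula follows, because $T[2]$ detects $H^*_{SW}(G)$.

Finally, fix $I$ and $i\in I$. Let $L$ be the space of sums of an even number of the $x_j$, $j\in I$. The factor of $U_k$ indexed by $I$ is
$$\big(\Pi_L(1+x_i)/\Pi_L(1)\big)^{\pm1}=\big(1+\Pi_L(x_i)/\Pi_L(1)\big)^{\pm1}.$$
The polynomial $\Pi_L(x_i)$ is nonzero of cohomological degree $2^{k+1}$. Each of its monomials involves exactly the variables indexed by $I$, so the terms from different $I$ cannot cancel. Hence $U_k-1$ begins in degree $2^{k+1}$, and $U_k^{b_k}-1$ begins in degree $2^{k+1+\operatorname{ord}_2b_k}$. ∎

## 6. Spin groups

Let $K=\mathrm{Spin}(n)$ with $n\ge7$, and put $r=\lfloor n/2\rfloor$ and $m=\lfloor n/4\rfloor$. The ring $H^*(BK)$ can have nilpotent elements, so the method of §4 does not suffice.

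### Notation and formula

Identify the diagonal subgroup $V$ of $\mathrm{SO}(n)$ with the vectors $v\in\mathbb F_2^n$ of even weight $|v|$. A tilde denotes preimage in $K$. Thus $\widetilde V$ consists of the elements $\pm e_{i_1}\cdots e_{i_{2k}}$ of the Clifford algebra. Put $z=-1$, and now let $g_l=e_1\cdots e_{4l}$ for $0\le l\le m$.

A lift of $v$ has square $z^{Q(v)}$, where $Q(v)=|v|/2 \bmod 2$. The polar form of $Q$ is $|v\cap v'|\bmod2$.

Let $y_i$ be the torus coordinates of $\mathrm{SO}(n)$. Put $s_i=y_i+y_i^{-1}-2$, and let $p_j$ be the elementary symmetric polynomials in the $s_i$. These are the $KO$-Pontryagin classes of [ABP], and they lie in $RO(\mathrm{SO}(n))$.

Let $t=u+2u^2+\cdots\in\mathbb Z[[u]]$ solve $u=t-2t^2$. Define $\theta_j\in RO(\mathrm{SO}(n))$ by
$$\Theta=\sum_{j\ge0}\theta_ju^j=\prod_{i=1}^r(1+ts_i).$$
Each $p_j$ is an integer combination of $\theta_0,\dots,\theta_j$. We have $\Theta(v)=(1-4t)^{|v|/2}$ and $(1-4t)^2=1-8u$. Therefore
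$$\theta_j(v)=(-8)^j\binom lj\qquad\text{when }|v|=4l.\tag{$*$}$$

Let $\Delta$ run over the irreducible real spin modules. There are two of them, $\Delta^\pm$, if $4\mid n$, and otherwise one. For $\xi\in RO(K)$, define $b_\Delta$ so that $b_\Delta\dim\Delta$ is the dimension of the part of $\xi$ on which the central involutions act as they do on $\Delta$. Put
$$a_j=\frac1{2\cdot8^j}\sum_{l=0}^j(-1)^l\binom jl\big(\xi(g_l)+\xi(zg_l)\big),\qquad 0\le j\le m.$$

**Proposition 4.** *The numbers $a_j$ and $b_\Delta$ are integers, and*
$$w(\xi)=\prod_{j=1}^mw(\theta_j)^{a_j}\prod_\Delta w(\Delta)^{b_\Delta}.\tag{6}$$
*If $n=4m$, put $e=w(\Delta^+)+w(\Delta^-)$ and $D=w(\Delta^+)+w_{\rm top}(\Delta^+)$. Let $N$ be the integer $2^{3m-1}/\dim\Delta^+$. Then*
$$w(\theta_m)=(1+e/D)^{(-1)^{m+1}N}.\tag{7}$$

*Proof.* **Step 1: detecting subgroups.** The space $K/\widetilde V$ is the real flag manifold. Its cohomology is generated by the classes $w_1$ of the tautological line bundles. By Lemma 2, $\widetilde V$ detects $H^*(BK)$.

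By [Q2, Theorem 4.6], $H^*(\widetilde V)$ is a polynomial ring modulo a regular sequence. So its depth equals its Krull dimension, which is the maximal rank of an elementary abelian subgroup [Q3]. Carlson [Ca] proved that if the cohomology of a finite group has depth at least $s$, then it is detected by the centralizers of the elementary abelian subgroups of rank $s$.

It thus suffices to verify (6) and (7) on each $\widetilde A$, where $C\subset V$ is a subspace of maximal dimension $d$ on which $Q$ vanishes, and $A=C^\perp\cap V$.

Write $A=C\oplus B$. By maximality, $Q=1$ on $B\setminus\{0\}$, so $\dim B\le2$. Then $\widetilde A\cong C\times\widetilde B$, where $\widetilde B$ is $\mathbb Z/2$, $\mathbb Z/4$ or $Q_8$.

If $0\ne b\in B$, then $C+\langle b\rangle$ is self-orthogonal in $\mathbb F_2^n$. Hence
$$B\ne0\ \Longrightarrow\ d\le r-1\le2m.\tag{8}$$

**Step 2: characters on $V$.** Write $\delta_v$ for the indicator function of $v$, and $\mathbf 1$ for the all-ones vector. We claim that each element of $RO(\mathrm{SO}(n))$ restricts on $V$ to an integer combination of the $\theta_j$ and, if $n=4m$, of $\eta=2^{n-1}\delta_{\mathbf 1}$.

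An element of $V$ is conjugate to a torus element with all $y_i=\pm1$. There $y_i^a+y_i^{-a}$ equals $2$ or $2+s_i$, according to the parity of $a$. So the orbit sum of a weight under all signed permutations becomes a symmetric multilinear polynomial in the $s_i$. That is, it becomes an integer combination of the $p_j$.

The only other Weyl orbits occur when $n=2r$ and all coordinates of the weight are nonzero. Their sums restrict to half of the full orbit sum. In that half, every coefficient is an integer except possibly that of $s_1\cdots s_r$, and $\frac12s_1\cdots s_r=\pm2^{n-1}\delta_{\mathbf 1}$. When $r$ is odd, $-1$ interchanges the two half-orbits, so they occur equally often in a real character. This proves the claim.

**Step 3: removing $\widetilde B$.** Call $f\in R(V)$ *good* if $w(f|_{\widetilde A})$ is the pullback of $w(f|_C)$ along $C\times\widetilde B\to C$. The good characters form a group. We claim that $\theta_j$ is good for $j>m$, and that $\theta_m$ and $\eta$ are good when $n=4m$. We may assume $B\ne0$.

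First we show that $f$ is good if every function $f_b:c\mapsto f(b+c)$, for $b\in B$, lies in $8R(C)$. For $b\ne0$, the virtual character $8\delta_b$ of $B$ has dimension zero and trivial total class on $\widetilde B$:

- For $\mathbb Z/4$ it is $4(1-\chi)$, and $w_1(\chi)^2=0$.
- For $Q_8$ it is $2(1+\chi_1-\chi_2-\chi_3)$. Products of four degree-one classes vanish in $H^*(Q_8)$, so its total class is $1+\big(\sum_iw_1(\chi_i)\big)^2=1$.

By the splitting principle, the virtual real representations of dimension zero with total class 1 form an ideal. The criterion now follows from
$$f|_A=f_0\otimes1+\sum_{b\ne0}\tfrac18(f_b-f_0)\otimes8\delta_b.$$

Fix $0\ne b\in B$, and put $\kappa(c)=|b\cap c|$, which is even for $c\in C$. Let $\epsilon_i\in R(C)$ be $1$ minus the $i$th coordinate character, so that $\epsilon_i^2=2\epsilon_i$. In $R(C)[[u]]$ we have
$$\Theta(b+\cdot)=\Theta|_C\cdot(1-4t)^{|b|/2}\prod_{i\in b}(1-2t\epsilon_i)^{-1}.$$

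Work modulo $8R(C)[[u]]$. Since $|b|/2$ is odd, $(1-4t)^{|b|/2}\equiv1+4u$. Also $(1-2t\epsilon_i)^{-1}\equiv1+2t\epsilon_i$ and $2t\equiv2u+4u^2$. The first two elementary symmetric polynomials in the $\epsilon_i$, $i\in b$, are the functions $2\kappa$ and $2\kappa(\kappa-1)$. Multiplying out gives
$$\theta_j(b+\cdot)\equiv\theta_j+4(1+\kappa)\theta_{j-1}+8\kappa^2\theta_{j-2}\pmod{8R(C)}.$$

By $(*)$ and the evenness of $\kappa$, all values of the right side on $C$ are divisible by $2^{3j-1}$. The same is true of $\theta_j|_C$. By Fourier inversion, any function $C\to2^{d+3}\mathbb Z$ lies in $8R(C)$. Hence $\theta_j$ is good whenever $3j\ge d+4$.

By (8), this inequality holds for $j\ge m+1$.

Now let $n=4m$, so that $d\le2m-1$. For $n=8$, the extended Hamming code gives $d=4$, which forces $B=0$. So $m\ge3$, and the inequality also holds for $j=m$. Finally, $\eta$ is good because $n-1\ge d+3$.

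**Step 4: proof of (6).** Write $\xi=\xi_++\xi_-$ according to the sign of $z$. The algebra $\mathbb R\widetilde V/(z+1)$ is the even Clifford algebra, whose simple modules are the $\Delta$. So $\xi_-|_{\widetilde V}=\sum b_\Delta\Delta$, with integers $b_\Delta$.

By Step 2, we can write
$$\xi_+|_V=\sum_{j\le m}a'_j\theta_j+f,\qquad a_j'\in\mathbb Z.$$
Here $f$ is an integer combination of the $\theta_j$ with $j>m$ and, if $n=4m$, of $\eta-(-1)^m2^{m-1}\theta_m$.

By $(*)$, $f$ vanishes wherever $Q$ does, and binomial inversion gives $a_j'=a_j$. Since $f$ is good and $f|_C=0$, we get $w(f|_{\widetilde A})=1$. This proves (6).

**Step 5: proof of (7).** Let $n=4m$. Then $\mathbf 1\in C$. Choose the splitting $\widetilde A=C\times\widetilde B$ so that $\mathbf 1$ acts trivially on $\Delta^+$.

Let $\rho$ be the faithful irreducible real representation of $\widetilde B$. It has dimension $h=|B|$, and $w(\rho)=1+y$ with $y$ of degree $h$.

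A noncentral $g\in\widetilde V$ is conjugate to $zg$, so the characters $\Delta^\pm$ vanish off the centre of $\widetilde V$. It follows that
$$\Delta^\pm|_{\widetilde A}=\mu\sum_{\chi(\mathbf 1)=\pm1}\chi\otimes\rho,$$
where $\chi$ runs over the characters of $C$ and $h\mu2^{d-1}=\dim\Delta^+$. In particular $\mu$ is a power of 2.

Let $\Pi=\Pi_L$ for $L=\{x^h:x\in H^1(C),\ x(\mathbf 1)=0\}$, and choose $x_0\in H^1(C)$ with $x_0(\mathbf 1)=1$. We have $w(\chi\otimes\rho)=1+w_1(\chi)^h+y$, so additivity gives
$$w(\Delta^+)=\Pi(1)^\mu+\Pi(y)^\mu,\qquad w(\Delta^-)=w(\Delta^+)+\Pi(x_0^h)^\mu.$$
Thus on $\widetilde A$ we have $D=\Pi(1)^\mu$ and $e=\Pi(x_0^h)^\mu$.

Put $\sigma=\sum_\chi\chi(\mathbf 1)\chi=2^d\delta_{\mathbf 1}\in R(C)$. Then
$$1+e/D=\big(\Pi(1+x_0^h)/\Pi(1)\big)^\mu=w(\sigma)^{-h\mu}.$$
By $(*)$, $\theta_m|_C=(-1)^m2^{3m-d}\sigma=(-1)^mh\mu N\sigma$. Since $\theta_m$ is good, (7) follows. ∎

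### Completion of Theorems A and B

Let $G$ be the spin group of the diagonal form $\langle1,\dots,1,\delta\rangle$ over $\mathbb F_q$. We may take $\delta=1$ unless $G$ is nonstandard. Over $\mathcal O$, the group $\mathbf G$ is the spin group of a sum of squares. So $\widetilde V$ is matched if $\delta=1$. In all cases, the subgroup of elements not involving $e_n$ is matched.

For $\delta=1$, Step 1 and (1) show that $\phi$ is an isomorphism. The ring $H^*(B\mathrm{Spin}(n))$ is generated by Stiefel–Whitney classes of the vector and spin representations [Q2, Theorem 6.5]. This completes Theorem A.

Given $\pi\in RO(G)$, choose $\xi$ as in Theorem A(a), and apply $\phi$ to (6). Unless $G$ is nonstandard with $n=4m$, all the $g_l$, the $zg_l$ and the central involutions lie in the matched subgroup. We may then replace $\xi$ by $\pi$ in every exponent. The exponents do not change when a trivial representation is added, so Theorem B follows in these cases.

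In the remaining case, $F$ involves the graph automorphism interchanging $\Delta^+$ and $\Delta^-$. Hence $\beta\Delta^+=\psi^q\beta\Delta^-$, where $\psi^q$ is the Adams operation. Odd Adams operations fix real line bundles, so they preserve total classes by the splitting principle.

Thus $\phi(e)=0$, and (7) gives $\phi\,w(\theta_m)=1$. Formula (6) becomes
$$w(\pi)=w(\beta\Delta^+)^{(\pi(1)-\pi(z))/(2\dim\Delta^+)}\prod_{j=1}^{m-1}w(\beta\theta_j)^{a_j}.$$
The exponents now involve only $g_l$ and $zg_l$ with $l<m$, which lie in the matched subgroup. This completes Theorem B. ∎
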